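\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}
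\title{On Wilson bases in irregular Gabor and wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gabor frame with Gaussian window never contains a Riesz basis. We prove that it always
contains one after passing to real parts. Whatever the redundancy of the frame, and however
irregular its set of time-frequency shifts, one can select shifts $(a,b)$ and phases $\theta$ so
that the functions $e^{-\pi(x-a)^2}\cos(2\pi bx+\theta)$ form a Riesz basis for $L^2(\R)$. The
analogous statement holds for every frame of Cauchy wavelets. We also determine all separated
sets on which the duality principle between Gaussian Gabor frames and Wilson bases holds with
proportional frame operators. The proofs identify the cancellation behind Wilson bases with the
residue theorem.
\end{abstract}

\noindent{\small\emph{Key words and phrases.} Bergman space, Beurling density, Fock space, Gabor
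frame, Riesz basis, wavelet, Wilson system.}

\section{Introduction}\label{sec:intro}

Time-frequency analysis seeks stable expansions of signals in terms of functions that each occupy
a small cell of the time-frequency plane. We identify this plane with $\C$, and for $\la=a+ib$ and
a window $g\in L^2(\R)$ we put
\[
T_af(x)=f(x-a),\qquad M_bf(x)=e^{2\pi ibx}f(x),\qquad g_\la=M_bT_ag .
\]
The Gabor system $\cG(g,\La)=\{g_\la\}_{\la\in\La}$ is a \emph{frame} if there are $A,B>0$ with
\[
A\|f\|^2\le\sum_{\la\in\La}|\ip f{g_\la}|^2\le B\|f\|^2\qquad\text{for all }f\in L^2(\R).
\]
The density of $\La$ is then called its redundancy. A frame in which expansions are unique is a
\emph{Riesz basis}. The best localized window is the Gaussian $g(x)=2^{1/4}e^{-\pi x^2}$. By the
theorem of Lyubarskii, Seip and Wallst\'en \cite{Ly,Se92,SW}, it generates a frame over a separated
set exactly when the lower density exceeds one, and it never generates a Riesz basis. This is an
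instance of the Balian--Low phenomenon, which affects all sufficiently localized systems \cite{GM}.

Following an idea of K.~G.~Wilson, Daubechies, Jaffard and Journ\'e \cite{DJJ} removed the
redundancy by combining opposite frequencies. Their theorem concerns orthonormal bases. It was
extended to Riesz bases in \cite[Corollary 8.5.6]{Gr}, and Bownik, Jakobsen, Lemvig and Okoudjou
turned it into the following duality principle.

\begin{theorem}[{\cite[Theorem 3.1]{BJLO}, $d=1$}]\label{th:known}
Let $g\in L^2(\R)$ have a real Fourier transform. The system $\cG=\{T_{n/2}M_mg\}_{m,n\in\Z}$ is a
frame with bounds $2A,2B$ if and only if the Wilson system
\[
\cW=\{T_ng\}_{n\in\Z}\cup
\{\tfrac1{\sqrt2}T_{n/2}(M_m+(-1)^{m+n}M_{-m})g\}_{n\in\Z,\,m\in\N}
\]
is a Riesz basis with bounds $A,B$. In that case the frame operators satisfy $S_\cG=2S_\cW$.
\end{theorem}

Kutyniok and Strohmer \cite{KS} and Wojdy{\l}{\l}o \cite{Wo08} treated all lattices of redundancy
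$2$. The paper \cite{BJLO} ends with the question, going back to \cite[p.~168]{Gr}, whether Wilson
bases can be obtained from Gabor frames of other redundancies. The constructions in \cite{Wo07,BO}
start from such frames, but they produce redundant systems. All of these results use the group
structure of the lattice. Local cosine bases \cite{CM} do allow irregular partitions, but their
windows change with the partition.

In this paper we settle the Riesz basis form of the question for the Gaussian, with no assumption
on the redundancy or on the geometry of the frame. Our main result, Theorem~\ref{th:gabor}, states
that \emph{whenever $\cG(g,\La)$ is a frame}, there are disjoint sets $\La_1,\La_2\subset\La$ in
the upper half-plane and phases $\theta_\la\in\R$ such that
\begin{equation}\label{eq:W}
\{g(x-a)\cos(2\pi bx+\theta_\la)\}_{\la\in\La_1}\ \cup\
\{g(x-a)\cos2\pi bx,\ g(x-a)\sin 2\pi bx\}_{\la\in\La_2}
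\end{equation}
is a Riesz basis for $L^2(\R)$. If $\La$ is symmetric about the time axis, then each of these
functions is a combination of two elements of the frame, as in Theorem~\ref{th:known}. Above
density $2$ one can take $\La_2=\emptyset$, and this threshold is sharp. For periodic sets the
construction is explicit.

\begin{example}\label{ex:three}
Let $b_1<b_2<\cdots$ be the positive numbers in $\frac13\Z\setminus\Z$. Then
\[
g(x-n)\cos\big(2\pi b_j(x-n)+(-1)^j\tfrac\pi4\big),\qquad n\in\Z,\ j\in\N,
\]
is a Riesz basis for $L^2(\R)$. It is drawn from the Gaussian frame of redundancy $3$ over
$\Z\times\frac13\Z$. This is verified in Example~\ref{ex:periodic}.
\end{example}

The method does not use the Heisenberg group. It shows equally that every frame of Cauchy wavelets
for the Hardy space, although it contains no Riesz basis, yields a Riesz basis for $L^2(\R)$ by
taking real parts (Theorem~\ref{th:wavelet}). In the language of complex analysis, every sampling
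set for the Fock space or for a standard weighted Bergman space contains a set of complete
interpolation for suitable real parts. This is a counterpart of Seip's theorem \cite{Se95} that a
separated set of supercritical lower density contains the frequencies of a Riesz basis of
exponentials on an interval.

Our results also explain why the number $2$ occurs in Theorem~\ref{th:known}. If $F$ lies in the
Fock space and $G$ is an entire function with twice the critical growth, then the residues of
$F^2/G$ add up to zero. At the zeros of $G$, after a rotation, the real and the imaginary parts of
$F$ therefore carry the same energy. This is the identity $S_\cG=2S_\cW$, and we prove that it has
no other source (Theorem~\ref{th:duality}).

Several ingredients have well-known ancestors. For lattices, the residue identity is Perelomov's
linear relation between coherent states \cite{Pe}, and the real-linear form of Wilson's
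construction is known as OFDM/OQAM \cite{Bo}. The self-duality argument parallels the criterion for
self-dual algebraic-geometric codes \cite{DS}. Generating functions of sine type go back to Levin
\cite{Le}. They are commonly constructed by matching moments with freely placed zeros \cite{LM}.
Since our zeros must lie in a given set, we combine moment matching with rounding as in \cite{BF}
and with error feedback as in sigma-delta quantization \cite{DD}. In the hyperbolic case we use a
Fekete-type minimization.

The paper has three further sections. Section~\ref{sec:kernels} translates the problem to spaces of
analytic functions. Section~\ref{sec:zero} proves the basis property and the duality principle on
zero sets of suitable functions. Section~\ref{sec:frames} finds such zero sets inside an arbitrary
frame and deduces the main results.

\section{Wilson systems and reproducing kernels}\label{sec:kernels}

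We treat two cases at once. The second depends on a parameter $\beta>0$.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\Omega$ & $\tau(z)$ & $\varphi(z)$ & $\kappa$ & $\rho(z,w)$\\ \hline
Euclidean & $\C$ & $1$ & $\pi|z|^2/2$ & $1$ & $|z-w|$\\
hyperbolic & $\C_+=\{\Im z>0\}$ & $\Im z$ & $-\beta\log\Im z$ & $\beta/2\pi$ & $|z-w|/|z-\bar w|$
\end{tabular}
\end{center}
Let $dA$ be area measure and $d\mu=\tau^{-2}dA$, so that $\Delta\varphi=2\pi\kappa\mu$. Let $\cH$
be the space of holomorphic functions on $\Omega$ with
$\|F\|^2=\int|F|^2e^{-2\varphi}\tau^{-1}dA<\infty$. It is the Fock space or a weighted Bergman
space, with reproducing kernel
\[
K(z,w)=e^{\pi z\bar w}\qquad\text{or}\qquad K(z,w)=\kappa\Big(\frac{z-\bar w}{2i}\Big)^{-2\beta-1}.
\]
The kernel has no zeros, and $K(z,z)=\kappa e^{2\varphi(z)}/\tau(z)$. We put
\[
k_w=\frac{K(\cdot,w)}{\sqrt{K(w,w)}},\qquad \wt F(z)=\frac{F(z)}{\sqrt{K(z,z)}} .
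\]
For $F\in\cH$ we have $\wt F(z)=\ip F{k_z}$ and $\|F\|^2=\kappa\int|\wt F|^2d\mu$. If $F\in\cH$
vanishes at $z$, then $F/(\cdot-z)\in\cH$. We write $\cH_\R$ for $\cH$ regarded as a real Hilbert
space with inner product $\Re\ip\cdot\cdot$.

Let $D(z,r)=\{w:\rho(z,w)\le r\}$, where $r<1$ in the hyperbolic case. For $w\in D(z,r)$ we have
$\tau(w)\asymp\tau(z)$ and $|z-w|\le C\tau(z)$, with constants depending on $r$. For all $z,w$,
\begin{equation}\label{eq:metric}
\min\{1,\rho(z,w)\}\le|z-w|/\tau(z).
\end{equation}
A set $\La\subset\Omega$ is \emph{separated} if the discs $D(\la,2\eta)$, $\la\in\La$, are disjoint
for some $\eta\in(0,\frac14)$. We fix such an $\eta$ for each separated set. Then
\begin{gather}
\sum_{\la\in\La}\sup_{D(\la,\eta)}|\wt F|^2\le C\|F\|^2,\qquad F\in\cH,\label{eq:bessel}\\
\int_\Omega\Big(\sum_{\la\in\La}|a_\la|\,|\ip{k_z}{k_\la}|\Big)^2d\mu(z)\le C\|a\|_2^2,
\qquad a\in\ell^2(\La).\label{eq:schur}
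\end{gather}
The first estimate follows from the sub-mean value inequality. The second is Schur's test with the
test function $\tau^{1/2}$. Indeed, $|\ip{k_z}{k_w}|$ equals $e^{-\pi|z-w|^2/2}$ or
$(1-\rho(z,w)^2)^{\beta+1/2}$, which gives
$\int|\ip{k_z}{k_w}|\tau(z)^{1/2}d\mu(z)=C\tau(w)^{1/2}$, and the corresponding sum over $\La$ is
dominated by the integral.

In the Euclidean case $D^-(\La)$ and $D^+(\La)$ are the Beurling densities, that is, the limits as
$R\to\infty$ of the infimum and the supremum of $\#(\La\cap Q)/R^2$ over squares $Q$ of side $R$.
In the hyperbolic case we use Seip's lower density, normalized as
\[
D^-(\La)=\liminf_{r\to1}\ \inf_{z\in\Omega}\ \frac1{\beta\log\frac1{1-r}}
\sum_{\frac12<\rho(z,\la)<r}\log\frac1{\rho(z,\la)} .
\]

\begin{theorem}[\cite{Ly,Se92,SW,Se93}]\label{th:density}
The system $\{k_\la\}_{\la\in\La}$ is a frame for $\cH$ if and only if $\La$ is a finite union of
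separated sets and contains a separated set $\Gamma$ with $D^-(\Gamma)>1$. It is never a Riesz
basis for $\cH$.
\end{theorem}

From now on $g$ is the Gaussian. The Bargmann transform
$\mathcal Bf(z)=2^{1/4}\int f(x)e^{2\pi xz-\pi x^2-\pi z^2/2}dx$ is unitary from $L^2(\R)$ onto the
Fock space. It turns complex conjugation into the involution $F^\#(z)=\overline{F(\bar z)}$, and
$\mathcal B\,\overline{g_\la}=e^{-\pi iab}k_\la$ for $\la=a+ib$. Thus $\cG(g,\La)$ is a frame if and
only if $\{k_\la\}_{\la\in\La}$ is.

The \emph{Cauchy wavelet} of order $\beta$ is $\psi(x)=c(1-ix)^{-\beta-1}$, with $c>0$ chosen so
that $\|\psi\|=1$. Put $\psi_\la(x)=b^{-1/2}\psi((x-a)/b)$ for $\la=a+ib\in\C_+$. A positive
multiple of $f\mapsto\int_0^\infty\xi^\beta\hat f(\xi)e^{2\pi i\xi z}d\xi$ is unitary from the
Hardy space $H^2(\R)$ onto the Bergman space $\cH$, and it maps $\psi_\la$ to $k_\la$.

\begin{lemma}\label{le:real}
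Let $\la_j=a_j+ib_j\in\C_+$ and $|u_j|=1$.
\begin{enumerate}[(i)]
\item In the Euclidean case, if $\{u_jk_{\la_j}\}\cup\{\bar u_jk_{\bar\la_j}\}$ is a Riesz basis for
$\cH_\R$, then the functions $g(x-a_j)\cos(2\pi b_jx-\pi a_jb_j-\arg u_j)$ form a Riesz basis for
$L^2(\R)$.
\item In the hyperbolic case, if $\{u_jk_{\la_j}\}$ is a Riesz basis for $\cH_\R$, then
$\{\Re(u_j\psi_{\la_j})\}$ is a Riesz basis for $L^2(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Riesz basis for the real space $L^2(\R;\R)$ is also one for $L^2(\R)$. In (i), the isometry
$\#$ interchanges $u_jk_{\la_j}$ and $\bar u_jk_{\bar\la_j}$. Hence the sums of these pairs form a
Riesz basis for its fixed subspace, which is $\mathcal BL^2(\R;\R)$. Their preimages are twice the
stated functions. In (ii), the map $f\mapsto\sqrt2\Re f$ is a real-linear isometry of $H^2(\R)$ onto
$L^2(\R;\R)$.
\end{proof}

\section{Wilson systems on zero sets}\label{sec:zero}

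In this section lattices are replaced by the following class of sets.

\begin{definition}
Let $s>0$. A separated set $\La\subset\Omega$ is \emph{of type $s$} if there is a holomorphic
function $G$ on $\Omega$ with
\[
|G(z)|\,e^{-s\varphi(z)}\asymp\min\{1,\rho(z,\La)\},\qquad z\in\Omega .
\]
We call $G$ a \emph{generating function} of $\La$. The empty set is of type $0$, with generating
function $1$.
\end{definition}

The two main results of the section hold in both the Euclidean and the hyperbolic case.

\begin{theorem}\label{th:basis}
Let $1<s\le2$. Let $\La$ be of type $s$, let $\La_2\subset\La$ be of type $2-s$, and let $G$ be the
product of their generating functions. Put $\La_1=\La\setminus\La_2$. If the unimodular numbers
$u_\la$ satisfy
\begin{equation}\label{eq:phase}
\sup_{\la\in\La_1}\Big|\arg\frac{u_\la^2}{G'(\la)}\Big|<\frac\pi2,
\end{equation}
then $\{u_\la k_\la\}_{\la\in\La_1}\cup\{k_\la,ik_\la\}_{\la\in\La_2}$ is a Riesz basis for
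$\cH_\R$.
\end{theorem}

Each pair $k_\la,ik_\la$ may be multiplied by a unimodular constant, since this is a rotation of
the plane that it spans.

\begin{theorem}\label{th:duality}
Let $\La$ be separated, $w_\la\asymp1$ and $|u_\la|=1$. Consider the system
$\cG=\{\sqrt{w_\la}\,k_\la\}_{\la\in\La}$ in $\cH$ and the system
$\cW=\{\sqrt{w_\la}\,u_\la k_\la\}_{\la\in\La}$ in $\cH_\R$, with frame operators $S_\cG$ and
$S_\cW$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cW$ is a Riesz basis for $\cH_\R$ and $S_\cG=2S_\cW$.
\item $\La$ is of type $2$, with a generating function such that
$G'(\la)=u_\la^2K(\la,\la)/w_\la$ for all $\la\in\La$.
\end{enumerate}
In this case the optimal Riesz bounds of $\cW$ are half the optimal frame bounds of $\cG$, and
$\sqrt2\,S_\cG^{-1/2}\cW$ is an orthonormal basis for $\cH_\R$.
\end{theorem}

Condition \eqref{eq:phase} says that the phases in Theorem~\ref{th:duality} may be changed
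independently, by amounts bounded by a constant less than $\pi/4$, without losing the basis
property. Part (b) of the next example shows that $\pi/4$ is sharp.

\begin{example}\label{ex:periodic}
\begin{enumerate}[(a)]
\item Every periodic set $\La\subset\C$ of density $2$ is of type $2$. Indeed, the equation
$\Delta U=2\pi(\sum\delta_\la-2\,dA)$ is solvable on the torus, and $U+2\varphi=\log|G|$ for an
entire function $G$. For $\La=\Z+i(\frac13\Z\setminus\Z)$ we can take
\[
G(z)=e^{\pi z^2}\Theta(z),\qquad \Theta(z)=\vartheta_1(\pi z\,|\,i/3)\big/\vartheta_1(\pi z\,|\,i),
\]
where $\vartheta_1$ is Jacobi's odd theta function. The function $\Theta$ is $1$-periodic, real on
both axes and positive at $0$. On the positive imaginary axis it changes sign exactly at the points
$ib_j$ of Example~\ref{ex:three}. Hence $G'(n+ib_j)$ has argument $2\pi nb_j-\frac\pi2+j\pi$. Take
$\arg u_\la$ to be half of this, and $u_{\bar\la}=\bar u_\la$. Theorem~\ref{th:basis} and
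Lemma~\ref{le:real} give the basis of Example~\ref{ex:three}, up to signs.
\item The Weierstrass function $\sigma$ of $\La=2^{-1/2}(\Z+i\Z)$ is a generating function, and
$\sigma'(\la)=\pm e^{\pi|\la|^2}$. For $u_\la\equiv e^{i\pi/4}$ the supremum in \eqref{eq:phase}
equals $\pi/2$, and the constant function $ie^{i\pi/4}$ is orthogonal in $\cH_\R$ to every
$u_\la k_\la$.
\item Let $\Gamma$ be a torsion-free cocompact Fuchsian group whose fundamental domain has
$\mu$-measure $\pi/\beta$. The argument in (a), applied on $\C_+/\Gamma$, shows that every orbit of
$\Gamma$ is of type $2$. So every orbit carries a Riesz basis of real Cauchy wavelets.
\end{enumerate}
\end{example}

We prepare the proofs with two lemmas. Let $\sigma_\la$ be the harmonic measure on
$\partial D(\la,\eta)$ seen from $\la$, so that
$\Delta\log\max\{\rho(\cdot,\la),\eta\}=2\pi\sigma_\la$. In the hyperbolic case let $\mathcal M_rU(z)$
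be the mean of $U$ over $\partial D(z,r)$ with respect to harmonic measure seen from $z$. If
$\Delta U=2\pi\nu$, then Jensen's formula and a direct integration give
\begin{equation}\label{eq:jensen}
\mathcal M_rU(z)-U(z)=\int\log^+\frac r{\rho(z,\cdot)}\,d\nu,\qquad
\kappa\int\log^+\frac r{\rho(z,\cdot)}\,d\mu=\beta\log\frac1{1-r^2}.
\end{equation}

\begin{lemma}\label{le:type}
If $\La$ is of type $s$, then $D^-(\La)\ge s$.
\end{lemma}

\begin{proof}
The function $U=\log|G|-s\varphi+\sum_\la\log^+(\eta/\rho(\cdot,\la))$ is bounded and continuous,
and $\Delta U=2\pi(\sum\sigma_\la-s\kappa\mu)$. In the Euclidean case, test this equation against a
smooth function with uniformly bounded second derivatives that equals $1$ on a square $Q$ of side
$R$ and vanishes outside its $1$-neighbourhood. This gives $\#(\La\cap Q)=sR^2+O(R)$.

In the hyperbolic case \eqref{eq:jensen} gives
\[
\sum_\la\int\log^+\frac r{\rho(z,\cdot)}\,d\sigma_\la\ge s\beta\log\frac1{1-r^2}-C .
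\]
The term with index $\la$ is at most $-\log\max\{\rho(z,\la),\eta\}$. It vanishes unless
$\rho(z,\la)<r'=\frac{r+\eta}{1+r\eta}$. The terms with $\rho(z,\la)\le\frac12$ contribute $O(1)$,
and $1-r'\asymp1-r^2$. The claim follows.
\end{proof}

Let $G$ be as in Theorem~\ref{th:basis}. It has simple zeros on $\La_1$ and double zeros on
$\La_2$. Outside the interiors of the discs $D(\la,\eta)$ we have
$|G(z)|\asymp e^{2\varphi(z)}\asymp\tau(z)K(z,z)$. Integrating over $\partial D(\la,\eta)$, whose
length is comparable to $\tau(\la)$, we get
\begin{equation}\label{eq:resbound}
\Big|\Res_\la\frac{F_1F_2}G\Big|\le C\sup_{D(\la,\eta)}|\wt F_1|\,\sup_{D(\la,\eta)}|\wt F_2| .
\end{equation}

\begin{lemma}\label{le:residue}
For every $F\in\cH$ we have $\sum_{\la\in\La}\Res_\la(F^2/G)=0$, with absolute convergence.
\end{lemma}

\begin{proof}
Absolute convergence follows from \eqref{eq:resbound} and \eqref{eq:bessel}. The metric $|dz|/\tau$
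is complete, so there are smooth compactly supported functions $0\le\chi_n\le1$ with
$|\nabla\chi_n|\le C/\tau$ that equal $1$ on compact sets $E_n$ exhausting $\Omega$. We may assume
that $\chi_n$ is constant on each $D(\la,\eta)$. To arrange this, add
$\sum_\la\zeta_\la(\chi_n(\la)-\chi_n)$, where $\zeta_\la$ is a bump function supported in
$D(\la,2\eta)$ and equal to $1$ on $D(\la,\eta)$, and shrink $E_n$. By the Cauchy--Green formula,
\[
\pi\Big|\sum_\la\chi_n(\la)\Res_\la\frac{F^2}G\Big|
=\Big|\int\bar\partial\chi_n\,\frac{F^2}G\,dA\Big|
\le C\int_{\Omega\setminus E_n}|\wt F|^2\,d\mu\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
The analysis operator of the system is
\[
RF=\big((\Re\bar u_\la\wt F(\la))_{\la\in\La_1},\ (\wt F(\la))_{\la\in\La_2}\big)
\in\ell^2(\La_1;\R)\oplus\ell^2(\La_2;\C).
\]
It is bounded by \eqref{eq:bessel}, and we must show that it is invertible. By
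Lemma~\ref{le:type} and Theorem~\ref{th:density},
\begin{equation}\label{eq:sampling}
\|F\|^2\le C\sum_{\la\in\La}|\wt F(\la)|^2,\qquad F\in\cH .
\end{equation}
For $\la\in\La_1$ put $c_\la=u_\la^2K(\la,\la)/G'(\la)$. The definition of type gives
$|c_\la|\asymp1$, and \eqref{eq:phase} then gives $\Re c_\la\ge c>0$. Moreover,
\begin{equation}\label{eq:simple}
\Res_\la(F^2/G)=c_\la\big(\bar u_\la\wt F(\la)\big)^2,\qquad\la\in\La_1 .
\end{equation}

\emph{Step 1: $R$ is bounded below.} Let $F\in\cH$ and $\la\in\La_2$. The function
$F_0=F-\wt F(\la)k_\la$ vanishes at $\la$, so $F_0^2/G$ is holomorphic there. Since
$F^2-F_0^2=\wt F(\la)k_\la(2F-\wt F(\la)k_\la)$ and $|\wt{k_\la}|\le1$, the bound
\eqref{eq:resbound} yields
\[
|\Res_\la(F^2/G)|\le C|\wt F(\la)|\sup_{D(\la,\eta)}|\wt F| .
\]
By \eqref{eq:bessel}, the sum of these terms over $\La_2$ is at most $C\|RF\|\,\|F\|$. For
$\la\in\La_1$ write $\bar u_\la\wt F(\la)=x_\la+iy_\la$. Lemma~\ref{le:residue} and
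\eqref{eq:simple} give
\[
\sum_{\La_1}c_\la y_\la^2=\sum_{\La_1}c_\la(x_\la^2+2ix_\la y_\la)+\sum_{\La_2}\Res_\la(F^2/G).
\]
Taking real parts, we find $\sum y_\la^2\le C\|RF\|\,\|F\|$. Now \eqref{eq:sampling} gives
$\|F\|^2\le C\|RF\|\,\|F\|$.

\emph{Step 2: $R$ has dense range.} A vector orthogonal to the range is given by a sequence
$a\in\ell^2(\La)$ such that $t_\la:=u_\la a_\la$ is real for $\la\in\La_1$ and
$\Re\sum_\la a_\la\wt F(\la)=0$ for all $F\in\cH$. Applying this also to $iF$, we get
\begin{equation}\label{eq:annih}
\sum_{\la\in\La}a_\la\wt F(\la)=0,\qquad F\in\cH .
\end{equation}
We show that $a=0$. For $w\in\Omega$ and $z\notin\La$ put
\[
h_w(z)=\frac1{k_w(z)}\sum_{\la\in\La}\frac{a_\la\wt{k_w}(\la)}{z-\la}.
\]
By \eqref{eq:bessel}, $h_w$ is meromorphic on $\Omega$, with at most simple poles and with residue
$a_\la/\sqrt{K(\la,\la)}$ at $\la$. The difference $h_w(z)-h_{w'}(z)$ is the sum \eqref{eq:annih}
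for the function
\[
F(\zeta)=\frac1{z-\zeta}\Big(\frac{k_w(\zeta)}{k_w(z)}-\frac{k_{w'}(\zeta)}{k_{w'}(z)}\Big),
\]
which belongs to $\cH$. So $h=h_w$ does not depend on $w$, and we may estimate $h(z)$ with $w=z$.
By \eqref{eq:metric}, $|G(z)|\le CK(z,z)|z-\la|$ for all $\la\in\La$. Therefore the holomorphic
function $H=Gh$ satisfies
\[
|\wt H(z)|\le C\sum_{\la\in\La}|a_\la|\,|\ip{k_z}{k_\la}|,
\]
and $H\in\cH$ by \eqref{eq:schur}.

On $\La_2$ the function $H$ vanishes, because $G$ has double zeros there. So $H^2/G$ has no
residues on $\La_2$. On $\La_1$ we have
\[
\bar u_\la\wt H(\la)=\bar u_\la a_\la G'(\la)/K(\la,\la)=t_\la/c_\la .
\]
Lemma~\ref{le:residue} and \eqref{eq:simple}, applied to $H$, give $\sum t_\la^2/c_\la=0$. Since
$\Re(1/c_\la)>0$, all $t_\la$ vanish. Thus $H=0$ on $\La$, and $H\equiv0$ by \eqref{eq:sampling}.
Hence $h\equiv0$ and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:duality}]
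Put $q_\la=w_\la\bar u_\la^2/K(\la,\la)$. Since
$2u\Re(\bar u\zeta)=\zeta+u^2\bar\zeta$ for $|u|=1$, the identity $S_\cG=2S_\cW$ is equivalent to
\begin{equation}\label{eq:isotropic}
\sum_{\la\in\La}q_\la F_1(\la)F_2(\la)=0,\qquad F_1,F_2\in\cH .
\end{equation}
If (ii) holds, then $q_\la=1/G'(\la)$, and \eqref{eq:isotropic} is the polarized form of
Lemma~\ref{le:residue}. The basis property is the case $s=2$ of Theorem~\ref{th:basis}. The last
sentence of the theorem is immediate from (i).

Now assume (i). Then $\cG$ is a frame, so the map $JF=(\sqrt{w_\la}\,\bar u_\la\wt F(\la))_\la$ is
an isomorphism of $\cH$ onto a closed subspace $V$ of $\ell^2(\La)$. By \eqref{eq:isotropic}, $V$
is orthogonal to its complex conjugate $\overline V$. By the basis property, every real sequence
in $\ell^2(\La)$ is the real part of an element of $V$. Hence
\begin{equation}\label{eq:lagr}
\ell^2(\La)=V\oplus\overline V .
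\end{equation}
For $z\notin\La$ put $\Phi_z=k_z/k_z(z)$ and $h(z)=\sum_\la q_\la\Phi_z(\la)^2/(z-\la)$. Then
\begin{equation}\label{eq:cauchy}
\sum_{\la\in\La}\frac{q_\la F_1(\la)F_2(\la)}{z-\la}=F_1(z)F_2(z)h(z),\qquad F_1,F_2\in\cH .
\end{equation}
Indeed, $(F_j-F_j(z)\Phi_z)/(z-\cdot)$ lies in $\cH$, so by \eqref{eq:isotropic} we may replace
first $F_1$ and then $F_2$ by $F_j(z)\Phi_z$. Taking $F_1=F_2=k_i$ shows that $h$ is meromorphic,
with a simple pole of residue $q_\la$ at each $\la\in\La$. From \eqref{eq:metric} and
\eqref{eq:bessel} we get
\begin{equation}\label{eq:hupper}
|h(z)|\le Ce^{-2\varphi(z)}\big/\min\{1,\rho(z,\La)\}.
\end{equation}

Next we show that $\eps:=e^{2\varphi(z)}|h(z)|$ is bounded below, uniformly in $z\notin\La$. Let
$p_\la=\tau(z)(Jk_z)_\la/(z-\la)$. By \eqref{eq:cauchy},
\[
\Big|\sum_\la p_\la(JF)_\la\Big|=\tau(z)K(z,z)|h(z)|\,|\wt F(z)|\le\kappa\eps\|F\|,\qquad F\in\cH .
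\]
So the component of $p$ in $\overline V$ has norm at most $C\eps$. By \eqref{eq:lagr} there is
$H\in\cH$ with $\|JH-p\|_2\le C\eps$. The function $P(\zeta)=(z-\zeta)H(\zeta)-\tau(z)k_z(\zeta)$
then satisfies
\[
\wt P(z)=-\tau(z),\qquad\wt P(\la)=(z-\la)e_\la,\qquad\|e\|_2\le C\eps .
\]
Since $D^-(\La)>1$, there is $\la_0\in\La$ in a disc $D(z,r)$ of fixed radius. Thus
$|z-\la_0|\le C\tau(z)$, and $|\la-\la_0|\ge c\tau(z)$ for $\la\in\La\setminus\{\la_0\}$. The
function $Q=(P-\wt P(\la_0)k_{\la_0})/(\cdot-\la_0)$ belongs to $\cH$, and
\[
|\wt Q(\la)|\le C\big(|e_\la|+|e_{\la_0}|\,|\ip{k_{\la_0}}{k_\la}|\big),\qquad\la\ne\la_0 .
\]
Hence $\sum_{\la\ne\la_0}|\wt Q(\la)|^2\le C\eps^2$. By \eqref{eq:isotropic} with $F_1=F_2=Q$, the
missing term obeys the same bound. Therefore $\|Q\|\le C\eps$. On the other hand,
\[
\|Q\|\ge|\wt Q(z)|\ge\frac{\tau(z)}{|z-\la_0|}-|e_{\la_0}|\ge c-C\eps ,
\]
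so $\eps$ is bounded below.

It follows that $G=1/h$ is holomorphic, with $G'(\la)=1/q_\la$ and $|G|\le Ce^{2\varphi}$.
Schwarz's lemma, applied to $G/k_\la^2$ on $D(\la,\eta)$, improves this to
$|G|\le Ce^{2\varphi}\min\{1,\rho(\cdot,\La)\}$. The reverse inequality is \eqref{eq:hupper}.
\end{proof}

\section{Wilson bases from frames of arbitrary redundancy}\label{sec:frames}

We now state the main results. Recall that $g$ is the Gaussian.

\begin{theorem}\label{th:gabor}
\begin{enumerate}[(i)]
\item If $\La\subset\C$ and $\cG(g,\La)$ is a frame for $L^2(\R)$, then there are disjoint sets
$\La_1,\La_2\subset\La\cap\C_+$ and phases $\theta_\la$ such that \eqref{eq:W} is a Riesz basis for
$L^2(\R)$.
\item If $\La$ contains a separated set with $D^->2$, then the conclusion of (i) holds with
$\La_2=\emptyset$.
\item If $\La_0\subset\{\Im z\ge c\}$, $c>0$, is separated and $D^+(\La_0)<2$, then there is a
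Riesz basis \eqref{eq:W} with $\La_1\supset\La_0$ and $\La_2=\emptyset$.
\item If \eqref{eq:W} is a Riesz basis and $\La_1\cup\La_2\subset\C_+$ is separated, then
\[
\#(\La_1\cap Q)+2\,\#(\La_2\cap Q)=2R^2+O(R),
\]
uniformly over squares $Q\subset\C_+$ of side $R\ge1$. In particular, the constant $2$ in (ii) and
(iii) is best possible.
\end{enumerate}
\end{theorem}

The hypothesis in (i) cannot be weakened. If $\La$ is separated, symmetric about the real axis,
and carries a Riesz basis \eqref{eq:W}, then $\cG(g,\La)$ is a frame, because each basis element is
the mean of unimodular multiples of $g_\la$ and $g_{\bar\la}$.

\begin{theorem}\label{th:wavelet}
Let $\psi$ be the Cauchy wavelet of order $\beta>0$, and let $\{\psi_\la\}_{\la\in\La}$ be a frame
for $H^2(\R)$. Then there are disjoint sets $\La_1,\La_2\subset\La$ and unimodular numbers $u_\la$
such that
\[
\{\Re(u_\la\psi_\la)\}_{\la\in\La_1}\cup\{\Re\psi_\la,\ \Im\psi_\la\}_{\la\in\La_2}
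\]
is a Riesz basis for $L^2(\R)$. If $\La$ contains a separated set with $D^->2$, then one can take
$\La_2=\emptyset$.
\end{theorem}

In view of Theorem~\ref{th:basis}, it remains to find sets of a given type inside a given set.
This is done in the next two lemmas. Both use the following standard fact: if
$\Delta U=2\pi(\sum_{\la\in S}\delta_\la-s\kappa\mu)$ on $\Omega$, then $U+s\varphi=\log|G|$ for a
holomorphic $G$ with simple zeros at the points of $S$. It follows from Weierstrass's theorem and
Weyl's lemma, since $\Omega$ is simply connected.

\begin{lemma}\label{le:plane}
Let $\La_0\subset\La\subset\C$ be separated sets with $D^+(\La_0)<s<D^-(\La)$. Then there is a set
$S$ of type $s$ with $\La_0\subset S\subset\La$. If $\La_0$ and $\La$ are symmetric about the real
axis and have no real points, then $S$ can be chosen symmetric.
\end{lemma}

\begin{proof}
Call the points of $\La\setminus\La_0$ \emph{free}. Choose $\ell$ and $\alpha>0$ so that every
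half-open square $q$ of the grid $\ell\Z+i\ell\Z$ satisfies
\[
\#(\La_0\cap q)\le(s-\alpha)\ell^2,\qquad\#(\La\cap q)\ge(s+\alpha)\ell^2 .
\]
Put $t_\la=1$ on $\La_0$. Give the free points of $q$ equal weights $t_\la$ such that
$\sum_{\La\cap q}t_\la=s\ell^2$. As $\La$ is separated, there is $\eps>0$ with
$\eps\le t_\la\le1-\eps$ at all free points. We shall round these weights to $0$ and $1$.

\emph{Step 1: correcting moments.} Group the grid squares into $N\times N$ blocks $Q$, aligned with
the axes. In this step the constants do not depend on $N$ or $Q$. Let $z_Q$ be the centre of $Q$,
and put
\[
p_Q(z)=(1,\zeta,\zeta^2)\in\R\times\C\times\C=\R^5,\qquad\zeta=(z-z_Q)/(N\ell).
\]
The function $p_Q$ oscillates by $O(1/N)$ on each grid square of $Q$, so
\begin{equation}\label{eq:momerr}
\Big|\sum_{\la\in\La\cap Q}t_\la p_Q(\la)-s\int_Qp_Q\,dA\Big|\le CN .
\end{equation}
Choose one free point in each grid square of $Q$, and let $M=\sum p_Q(\la)p_Q(\la)^\top$, summed
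over the chosen points. Then $N^{-2}M$ is a Riemann sum for the Gram matrix of
$1,\Re\zeta,\Im\zeta,\Re\zeta^2,\Im\zeta^2$ on the unit square, which is positive definite. So
$\|M^{-1}\|\le CN^{-2}$ for large $N$. Given $v\in\R^5$, we add $p_Q(\la)^\top M^{-1}v$ to the
weight of each chosen point. This changes the moment vector by $v$, and each weight by at most
$C|v|N^{-2}$.

Let $Q^-$ be the left neighbour of $Q$, and let $e$ be any positive measure on $\La\cap Q^-$ of
mass at most $5$. Then $|\int p_Q\,de|\le C$. By \eqref{eq:momerr}, we can fix $N$ so large that,
for all $Q$ and $e$, there is $t'\in[0,1]^{\La\cap Q}$, equal to $1$ on $\La_0\cap Q$, with
\begin{equation}\label{eq:polytope}
\sum_{\la\in\La\cap Q}t'_\la\,p_Q(\la)=s\int_Qp_Q\,dA+\int p_Q\,de .
\end{equation}

\emph{Step 2: rounding.} The set of all such $t'$ is a nonempty polytope cut out of a cube by five
linear equations. At an extreme point $t'$, at most five coordinates lie in $(0,1)$. Put
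$S_Q=\{\la:t'_\la=1\}$ and $e_Q=\sum_{t'_\la<1}t'_\la\delta_\la$. Then $e_Q$ has mass at most $5$,
so we can use it as the measure $e$ for the next block on the right.

In each row of blocks, start this recursion $n$ blocks to the left of the imaginary axis, with
$e=0$. For each $Q$ the pair $(S_Q,e_Q)$ ranges over a compact set, and \eqref{eq:polytope} is a
closed condition. Letting $n\to\infty$ along a diagonal subsequence, we obtain pairs $(S_Q,e_Q)$
for all blocks such that the real measures
\[
\nu_Q=\sum_{\la\in S_Q}\delta_\la+e_Q-e_{Q^-}-s\mathbf 1_Q\,dA
\]
annihilate $1$, $z$ and $z^2$. In the symmetric case we do this in the upper half-plane and
reflect. Put $S=\bigcup_QS_Q$. The measures $e_Q$ telescope, so
$\sum_Q\nu_Q=\sum_{\la\in S}\delta_\la-s\,dA$.

\emph{Step 3: the potential.} The measures $\nu_Q$ have uniformly bounded variation and diameter of
support. Let $U_Q(z)=\int\log|z-w|\,d\nu_Q(w)$. Expanding the logarithm about $z_Q$ gives
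$|U_Q(z)|\le C|z-z_Q|^{-3}$ for $|z-z_Q|\ge4N\ell$. Hence $U=\sum_QU_Q$ converges in
$L^1_{\rm loc}$, satisfies $\Delta U=2\pi(\sum_S\delta_\la-s\,dA)$, and is bounded on the set where
$\rho(z,\La)\ge\eta$. On a disc $D(\la,\eta)$, $\la\in\La$, the function
$U-\mathbf 1_S(\la)\log|z-\la|$ has Laplacian $-2\pi s$ and bounded boundary values, so it is
bounded uniformly in $\la$. Thus $e^U\asymp\min\{1,\rho(\cdot,S)\}$, and $S$ is of type $s$.
\end{proof}

In the hyperbolic case the Green function decays, and a variational argument replaces the rounding.

\begin{lemma}\label{le:half}
Let $\La\subset\C_+$ be separated and $0<s<D^-(\La)$. Then $\La$ contains a set of type $s$.
\end{lemma}

\begin{proof}
Let $\gamma(z,w)=-\log\max\{\rho(z,w),\eta\}$, so that
$\Delta\gamma(\cdot,\la)=-2\pi\sigma_\la$. For $n\ge2$ put
\[
B_n(z)=s\kappa\int_{D(i,1-1/n)}\log\frac1{\rho(z,w)}\,d\mu(w).
\]
This function is continuous and tends to $0$ as $z$ leaves every compact subset of $\C_+$. For
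finite $S\subset\La$ consider the energy
\[
E_n(S)=\sum_{\{\la,\la'\}\subset S,\ \la\ne\la'}\gamma(\la,\la')-\sum_{\la\in S}\big(B_n(\la)-1\big).
\]
Deleting a point with $B_n(\la)\le1$ does not increase $E_n$, and only finitely many points of
$\La$ have $B_n(\la)>1$. So $E_n$ has a minimizer $S_n$. Put
$V_n=\sum_{\la\in S_n}\gamma(\cdot,\la)-B_n$. Comparing $S_n$ with the sets that differ from it by
one point, we get
\begin{equation}\label{eq:stable}
V_n\le\log(1/\eta)\ \text{ on }S_n,\qquad V_n\ge-1\ \text{ on }\La\setminus S_n .
\end{equation}

We claim that $V_n$ is bounded uniformly in $n$. On any disc of fixed radius, $V_n$ differs from a
harmonic function by a function bounded independently of $n$ and of the centre. To see this,
subtract the potentials of the masses in a slightly larger disc. Harnack's inequality then gives
the following: if $V_n$ has a global maximum or minimum at $z$, then
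\begin{equation}\label{eq:harnack}
|V_n-V_n(z)|\le C_r\quad\text{on }D(z,r),
\end{equation}
with $C_r$ independent of $n$ and $z$.

The function $V_n$ is continuous, tends to $0$ at the boundary, and is subharmonic outside the
discs $D(\la,\eta)$, $\la\in S_n$. If its supremum is positive, it is attained in one of these
discs. The upper bound then follows from \eqref{eq:stable} and \eqref{eq:harnack}.

For the lower bound, note that $D(z,r)$ contains $O(1/(1-r))$ points of $\La$. Since
$D^-(\La)>s$, we can therefore fix $r<1$ such that
\begin{equation}\label{eq:excess}
\sum_{\frac12<\rho(z,\la)<r}\log\frac r{\rho(z,\la)}>s\beta\log\frac1{1-r^2}
\qquad\text{for all }z\in\C_+ .
\end{equation}
If the infimum of $V_n$ is negative, it is attained at a point $z$. Each $\gamma(\cdot,\la)$ is
superharmonic, so $\mathcal M_r\gamma(\cdot,\la)(z)-\gamma(z,\la)\le0$. When
$\frac12<\rho(z,\la)<r$, this difference is at most $-\log(r/\rho(z,\la))$, because
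$\gamma\le-\log\rho$ with equality at $(z,\la)$. By \eqref{eq:jensen},
\[
B_n(z)-\mathcal M_rB_n(z)\le s\beta\log\frac1{1-r^2}.
\]
If $S_n$ contained all of $\La\cap D(z,r)$, then \eqref{eq:excess} would give
$\mathcal M_rV_n(z)<V_n(z)$, which is impossible at a minimum. So $D(z,r)$ contains a point of
$\La\setminus S_n$, and \eqref{eq:stable} and \eqref{eq:harnack} give $V_n(z)\ge-1-C_r$. This proves
the claim.

Along a subsequence, $\mathbf 1_{S_n}\to\mathbf 1_S$ pointwise on $\La$ for some $S\subset\La$, and
$V_n\to V$ weak-$*$ in $L^\infty$. Then $\Delta V=-2\pi(\sum_S\sigma_\la-s\kappa\mu)$. The function
\[
U=-V-\sum_{\la\in S}\log^+\frac\eta{\rho(\cdot,\la)}
\]
satisfies $\Delta U=2\pi(\sum_S\delta_\la-s\kappa\mu)$ and $e^U\asymp\min\{1,\rho(\cdot,S)\}$. So
$S$ is of type $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gabor}]
(i) By Theorem~\ref{th:density}, $\La$ contains a separated set $\Gamma$ with $D^-(\Gamma)>1$. Let
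$\Gamma^*$ be the union of $\Gamma\cap\{\Im z>1\}$ and its reflection in the real axis. It is
separated and symmetric, has no real points, and $D^-(\Gamma^*)\ge D^-(\Gamma)$. Choose $s$ with
$1<s<\min\{2,D^-(\Gamma^*)\}$. Lemma~\ref{le:plane}, with $\La_0=\emptyset$, gives a symmetric set
$S\subset\Gamma^*$ of type $s$. By Lemma~\ref{le:type}, $D^-(S)\ge s>2-s$. A second application of
Lemma~\ref{le:plane} gives a symmetric set $S_2\subset S$ of type $2-s$.

Let $G$ be the product of the two generating functions. The quotient $G^\#/G$ is a bounded entire
function, hence a constant, and this constant is unimodular. After multiplying $G$ by a unimodular
constant we may assume that $G^\#=G$. We can then choose $u_\la$ on $S\setminus S_2$ with
$u_\la^2=G'(\la)/|G'(\la)|$ and $u_{\bar\la}=\bar u_\la$. Theorem~\ref{th:basis} gives a Riesz basis
for $\cH_\R$. At $\la=a+ib\in S_2\cap\C_+$ we rotate the pair of basis vectors to
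$e^{-\pi iab}k_\la$, $ie^{-\pi iab}k_\la$, and at $\bar\la$ we use their images under $\#$.
Lemma~\ref{le:real}(i) now shows that \eqref{eq:W} is a Riesz basis, with
\[
\La_1=(S\setminus S_2)\cap\C_+,\qquad\La_2=S_2\cap\C_+,\qquad\theta_\la=-\pi ab-\arg u_\la .
\]

(ii) Repeat the argument with $s=2$ and $S_2=\emptyset$.

(iii) The set $\La_0^*=\La_0\cup\overline{\La_0}$ is separated, and $D^+(\La_0^*)<2$. Let $\Gamma^*$
consist of $\La_0^*$ and the non-real points of the grid $\eps(\Z+i\Z)$ at distance more than
$\eps$ from $\La_0^*$. For small $\eps$ this is a symmetric separated set with $D^-(\Gamma^*)>2$.
Lemma~\ref{le:plane} gives a symmetric set of type $2$ between $\La_0^*$ and $\Gamma^*$, and we
conclude as in (ii).

(iv) This is the usual trace argument. Denote the basis by $\{f_j\}$, its centres by
$z_j\in\C_+$, and the dual basis, which is bounded, by $\{f_j^*\}$. Let $E=Q\cup\overline Q$, where
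the bar denotes reflection, and let $T=\int_E\ip\cdot{g_z}g_z\,dA(z)$. This operator has trace
$2R^2$. The same integral over $\C$ is the identity, and $|\ip{g_z}{g_w}|=e^{-\pi|z-w|^2/2}$. Since
$f_j$ is the mean of unimodular multiples of $g_{z_j}$ and $g_{\bar z_j}$, it follows that
\[
\|Tf_j-\mathbf 1_Q(z_j)f_j\|\le2e^{-\pi\dist(z_j,\partial E)^2/2}.
\]
By separation, the right-hand sides add up to $O(R)$. Therefore
\[
2R^2=\sum_j\ip{Tf_j}{f_j^*}=\#\{j:z_j\in Q\}+O(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wavelet}]
By Theorem~\ref{th:density}, $\La$ contains a separated set $\Gamma$ with $D^-(\Gamma)>1$. Choose
$s\in(1,2]$ with $s<D^-(\Gamma)$, taking $s=2$ if possible. By Lemmas~\ref{le:half}
and~\ref{le:type} there are $S\subset\Gamma$ of type $s$ and $\La_2\subset S$ of type $2-s$. Apply
Theorem~\ref{th:basis} with $\La_1=S\setminus\La_2$ and $u_\la^2=G'(\la)/|G'(\la)|$, and then
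Lemma~\ref{le:real}(ii).
\end{proof}

\begin{remark}
Tensor products of the bases in Theorem~\ref{th:gabor} are $2^d$-modular Riesz bases for
$L^2(\R^d)$. They can be drawn from any product of symmetric one-dimensional Gaussian frames. In
particular, in every dimension the underlying Gabor frame can have redundancy arbitrarily close to
$1$, in place of the value $2^d$ for the tensor construction discussed in \cite{BJLO}.
\end{remark}

Theorems~\ref{th:gabor} and~\ref{th:wavelet} concern Riesz bases, which is the form needed, for
instance, for well-conditioned Galerkin schemes \cite{CIP}. We have not treated the orthonormal form
of the redundancy question, in which a tight frame with a single window is required. Our proofs
also use that the transform of the window is analytic. We do not know whether every Gabor frame
with a Schwartz window yields a Riesz basis by taking real parts.

\begin{thebibliography}{99}\small

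\bibitem{BF} {\sc J.~Beck and T.~Fiala}, {\em ``Integer-making'' theorems}, Discrete Appl. Math., 3
(1981), pp.~1--8.

\bibitem{BO} {\sc D.~G. Bhimani and K.~A. Okoudjou}, {\em Bimodal Wilson systems in $L^2(\R)$},
arXiv:1812.08020.

\bibitem{Bo} {\sc H.~B\"olcskei}, {\em Orthogonal frequency division multiplexing based on offset
QAM}, in Advances in Gabor Analysis, Birkh\"auser, Boston, 2003, pp.~321--352.

\bibitem{BJLO} {\sc M.~Bownik, M.~S. Jakobsen, J.~Lemvig, and K.~A. Okoudjou}, {\em On Wilson bases
in $L^2(\R^d)$}, arXiv:1703.08600.

\bibitem{CIP} {\sc T.~Chaumont-Frelet, M.~Ingremeau, and F.~Proust}, {\em An efficient Galerkin
method for high-frequency scattering problems using Wilson bases}, arXiv:2607.19950.

\bibitem{CM} {\sc R.~R. Coifman and Y.~Meyer}, {\em Remarques sur l'analyse de Fourier \`a
fen\^etre}, C. R. Acad. Sci. Paris S\'er. I Math., 312 (1991), pp.~259--261.

\bibitem{DD} {\sc I.~Daubechies and R.~DeVore}, {\em Approximating a bandlimited function using very
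coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order}, Ann. of
Math., 158 (2003), pp.~679--710.

\bibitem{DJJ} {\sc I.~Daubechies, S.~Jaffard, and J.-L. Journ\'e}, {\em A simple Wilson orthonormal
basis with exponential decay}, SIAM J. Math. Anal., 22 (1991), pp.~554--573.

\bibitem{DS} {\sc Y.~Driencourt and H.~Stichtenoth}, {\em A criterion for self-duality of geometric
codes}, Comm. Algebra, 17 (1989), pp.~885--898.

\bibitem{Gr} {\sc K.~Gr\"ochenig}, {\em Foundations of Time-Frequency Analysis}, Birkh\"auser,
Boston, 2001.

\bibitem{GM} {\sc K.~Gr\"ochenig and E.~Malinnikova}, {\em Phase space localization of Riesz bases
for $L^2(\R^d)$}, Rev. Mat. Iberoam., 29 (2013), pp.~115--134.

\bibitem{KS} {\sc G.~Kutyniok and T.~Strohmer}, {\em Wilson bases for general time-frequency
lattices}, SIAM J. Math. Anal., 37 (2005), pp.~685--711.

\bibitem{Le} {\sc B.~Ya. Levin}, {\em Lectures on Entire Functions}, Amer. Math. Soc., Providence,
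1996.

\bibitem{Ly} {\sc Yu.~I. Lyubarskii}, {\em Frames in the Bargmann space of entire functions}, in
Entire and Subharmonic Functions, Adv. Soviet Math. 11, Amer. Math. Soc., 1992, pp.~167--180.

\bibitem{LM} {\sc Yu.~Lyubarskii and E.~Malinnikova}, {\em On approximation of subharmonic
functions}, J. Anal. Math., 83 (2001), pp.~121--149.

\bibitem{Pe} {\sc A.~M. Perelomov}, {\em On the completeness of a system of coherent states},
Theoret. and Math. Phys., 6 (1971), pp.~156--164.

\bibitem{Se92} {\sc K.~Seip}, {\em Density theorems for sampling and interpolation in the
Bargmann--Fock space I}, J. Reine Angew. Math., 429 (1992), pp.~91--106.

\bibitem{Se93} {\sc K.~Seip}, {\em Beurling type density theorems in the unit disk}, Invent. Math.,
113 (1993), pp.~21--39.

\bibitem{Se95} {\sc K.~Seip}, {\em On the connection between exponential bases and certain related
sequences in $L^2(-\pi,\pi)$}, J. Funct. Anal., 130 (1995), pp.~131--160.

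\bibitem{SW} {\sc K.~Seip and R.~Wallst\'en}, {\em Density theorems for sampling and interpolation
in the Bargmann--Fock space II}, J. Reine Angew. Math., 429 (1992), pp.~107--113.

\bibitem{Wo07} {\sc P.~Wojdy{\l}{\l}o}, {\em Modified Wilson orthonormal bases}, Sampl. Theory
Signal Image Process., 6 (2007), pp.~223--235.

\bibitem{Wo08} {\sc P.~Wojdy{\l}{\l}o}, {\em Characterization of Wilson systems for general
lattices}, Int. J. Wavelets Multiresolut. Inf. Process., 6 (2008), pp.~305--314.

\end{thebibliography}
\end{document}
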